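\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\rb}{\bar\rho}
\newcommand{\op}{\mathrm{op}}

\title{One Qubit per Edge Suffices for Reconstruction on Trees\\ down to the Kesten--Stigum Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Markov chain indexed by a tree $T$, with second eigenvalue $\lambda$, and recursive algorithms that estimate the spin of the root by passing messages up from the leaves. Evans, Kenyon, Peres and Schulman conjectured, and Jain, Koehler, Liu and Mossel proved, that messages from a fixed finite alphabet cannot reach the Kesten--Stigum threshold.

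We prove that the quantum version of this statement is false. For every finite irreducible chain and every tree whose branching number satisfies $|\lambda|^2\br(T)>1$, the root can be reconstructed with messages consisting of a single qubit.

For the binary symmetric channel with correlation $\theta$ on the $d$-ary tree we obtain in addition $(1)$ one explicit gate that works whenever reconstruction is possible at all and $(2)$ the order of the best advantage with one qubit and one rule per level. It is $d\theta^2-1$, against $\sqrt{d\theta^2-1}$ for Belief Propagation.
\end{abstract}

\section{Introduction}
Many inference tasks ask for the origin of a signal that has been copied over and over, each time with some chance of error. A gene handed down a family tree is one example. The community label of a vertex in a sparse network, as seen from the vertices around it, is another.

The basic model is broadcasting on a tree. The root of the $d$-ary tree receives a uniform spin in $\{+1,-1\}$, and each child copies the spin of its parent with probability $\frac{1+\theta}{2}$, where $0<\theta<1$. The spins at depth $n$ remain informative about the root as $n\to\infty$ exactly when $d\theta^2>1$ \cite{KS,BRZ}. This is the Kesten--Stigum threshold.

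The optimal estimator is computed by Belief Propagation, in which each vertex sends a real number to its parent. If the messages must come from a fixed finite alphabet, then reconstruction fails on a whole interval of parameters above the threshold \cite{JKLM}. This raises the question whether the obstruction comes from the memory being bounded or from its being classical. We show that it comes from the latter.

The general model is as follows. Let $T$ be an infinite, locally finite tree with root $o$. We write $|v|$ for the depth of $v$ and $C(v)$ for its set of children. Let $M$ be an irreducible stochastic matrix on $\{1,\dots,q\}$, $q\geq2$, with stationary law $\pi$. The root has spin $\sigma_o\sim\pi$, and the children of a vertex with spin $s$ receive independent spins with law $M(s,\cdot)$. The space
\[ H_0=\Big\{f\in\mathbb{C}^q:\ \textstyle\sum_s\pi(s)f(s)=0\Big\} \]
is invariant under $M$, and $\lambda$ denotes an eigenvalue of $M$ on $H_0$ of largest modulus. In the \emph{binary symmetric} case above, $\lambda=\theta$.

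A \emph{flow} is a function $\mu\geq0$ on the vertices with $\mu(o)>0$ and $\mu(v)=\sum_{u\in C(v)}\mu(u)$ for all $v$. The \emph{branching number} $\br(T)$ is the supremum of those $\beta$ for which some flow satisfies $\mu(v)\leq\beta^{-|v|}$ for all $v$, see \cite{Ly}. For the $d$-ary tree it equals $d$.

A \emph{state} is a positive semi-definite matrix of trace one, and a \emph{qubit} is a system whose states are $2\times2$. A \emph{quantum channel} is a completely positive trace-preserving linear map. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{\op}$ for the trace, Hilbert--Schmidt and operator norms.

\subsection{Our results}
We use the message-passing model of \cite{JKLM}, with the finite alphabet replaced by a qubit:

\begin{definition}
In a \emph{one-qubit algorithm of depth $n$}, each vertex at depth $n$ prepares a qubit in a state that depends on its spin. Each vertex $v$ of smaller depth applies a quantum channel $\Phi_v$ that turns the qubits of its children into one qubit. The state $\rho_v(s)$ of the qubit of $v$, given $\sigma_v=s$, thus satisfies
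\begin{equation}\label{eq:recursion}
\rho_v(s)=\Phi_v\Big(\bigotimes_{u\in C(v)}\ \sum_{t}M(s,t)\rho_u(t)\Big).
\end{equation}
The \emph{advantage} of the algorithm is $\max_{s,t}\frac12\|\rho_o(s)-\rho_o(t)\|_1$. An algorithm on the $d$-ary tree is \emph{level-homogeneous} if all vertices of the same depth use the same rule.
\end{definition}

The advantage is the largest total variation distance that a measurement of the root's qubit can produce between two values of $\sigma_o$. The vertices share no entanglement and no randomness, and they send no classical side information. As in the classical model, the messages themselves are not corrupted by noise.

The main theorem holds for all chains and all trees:

\begin{theorem}\label{thm:main}
Assume that $|\lambda|^2\br(T)>1$. Then there is $c>0$ such that, for every $n$, some one-qubit algorithm of depth $n$ has advantage at least $c$.
\end{theorem}

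In the binary symmetric case no method can reconstruct the root when $\theta^2\br(T)<1$ \cite{EKPS}. On every tree, one qubit therefore has the same critical noise level as unlimited memory.

On regular trees a single gate suffices, and it depends neither on the noise nor on the depth. For $0\leq l\leq d$, let $e_l\in(\mathbb{C}^2)^{\otimes d}$ be the normalised sum of the basis vectors with exactly $l$ ones. Put
\begin{equation}\label{eq:W}
U=\ket0\bra{e_0}+\ket1\bra{e_1},\qquad W(X)=UXU^*+\Tr\big((1-U^*U)X\big)\,\ket0\bra0 .
\end{equation}

\begin{theorem}\label{thm:gate}
Consider the binary symmetric case on the $d$-ary tree. Let each vertex $v$ at depth $n$ prepare $(\ket0+\sigma_v\ket1)/\sqrt2$ and let all other vertices apply $W$. Let $\widehat\sigma$ be the sign obtained by measuring the root's qubit in the basis $(\ket0\pm\ket1)/\sqrt2$. If $d\theta^2>1$, then
\[ \inf_n\ \mathbb{P}(\widehat\sigma=\sigma_o)>\tfrac12 . \]
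\end{theorem}

The small memory does cost accuracy, and we determine how much:

\begin{theorem}\label{thm:accuracy}
Consider the binary symmetric case on the $d$-ary tree with $d\theta^2=1+\delta$, $\delta>0$. Let $\alpha_n$ be the supremum of the advantage over all level-homogeneous one-qubit algorithms of depth $n$. Then there is a constant $C_d$, depending only on $d$, such that
\[ \frac{\delta}{2d}\ \leq\ \liminf_{n\to\infty}\alpha_n\ \leq\ \limsup_{n\to\infty}\alpha_n\ \leq\ C_d\,\delta . \]
\end{theorem}

For comparison, the limiting advantage of Belief Propagation has order $\sqrt\delta$, because the posterior mean has variance of order $\delta$ \cite{EKPS,GRP} and is asymptotically Gaussian \cite{JKLM}. With a fixed classical alphabet it is zero for small $\delta$.

\subsection{General proof idea}
Above the threshold, a suitable weighted sum over the leaves is correlated with the root \cite{KS,EKPS}. We store the partial sums in the off-diagonal entry of a qubit that stays close to $\ket0$. Such a qubit behaves like a weakly excited harmonic oscillator, and oscillators can be added: merging $d$ of them multiplies their common amplitude by $\sqrt d$. An edge of the tree multiplies the amplitude by $\lambda$, so there is a net gain exactly when $d|\lambda|^2>1$.

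Cutting the oscillator back to two levels causes a relative error proportional to the probability of an excitation. We let the leaves start with exponentially small amplitudes, which makes these errors summable.

For the upper bound in Theorem \ref{thm:accuracy} we follow two quantum $\chi^2$-informations. Near the threshold a successful algorithm can lose almost nothing of either. The score operator of a vertex must then nearly reproduce the sum of the scores below it. But a $2\times2$ matrix satisfies a quadratic equation, and such a sum does not.

\subsection{Background}
Mossel \cite{Mo} showed that symmetric one-bit rules, such as recursive majority, fail before the threshold. This led to the following conjecture:

\begin{conjecture}[\cite{EKPS}]\label{conj}
In the binary symmetric case, for each $L$ there is a noise level at which reconstruction is possible but no recursive algorithm with $L$-valued messages achieves it.
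\end{conjecture}

Jain, Koehler, Liu and Mossel \cite{JKLM} proved it for level-homogeneous algorithms on the $d$-ary tree. They showed that the best such algorithm misses the critical flip probability by an amount between $L^{-C}$ and $L^{-c}$, where $c,C>0$ depend on $d$. Thus of order $\log(1/\delta)$ bits per message are necessary and sufficient. To our knowledge this was the smallest memory known to suffice, and Conjecture \ref{conj} has not previously been examined for quantum messages.

Some known results suggest that a qubit should be no better than a bit. A single use of a qubit between a classical sender and a classical receiver can be simulated by a bit and shared randomness \cite{FW}. Further, our algorithms are read-once quantum formulas, and these compute the same total Boolean functions as classical read-once formulas, even with bounded error \cite{CKP}.

The closest result in the other direction is due to Aaronson and Drucker \cite{AD}. They use a qubit as an analogue counter that detects an arbitrarily small bias in a sequence of coin flips. Their counter is rotated by one classical input at a time. On a tree, all summands are already held in qubits when they meet, so a different mechanism is needed.

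Quantum messages on trees also appear in the decoder of Renes \cite{Re} and in the recursive decoders of Yadavalli and Marvian \cite{YM}. In both works the observations are themselves quantum. The approximation of qubits by an oscillator goes back to Holstein and Primakoff \cite{HP}; see \cite{GK} for its use in statistics. Weighting the leaves by a flow is an idea of \cite{EKPS}.

Recent preprints show that the Kesten--Stigum bound is the reconstruction threshold on regular trees also for the symmetric three-state chain \cite{O3} and the ferromagnetic four-state chain \cite{O4}. Theorem \ref{thm:main} is therefore optimal in those cases too. With five or more states reconstruction can be possible below that bound \cite{Sl}, and we make no claim about that regime.

\subsection{Outline and differences with classical messages}
Section \ref{sec:merge} constructs two quantum channels, one that adds amplitudes and one that re-centres them. In Section \ref{sec:general} we combine them to prove Theorem \ref{thm:main}. Section \ref{sec:regular} analyses the gate $W$, which gives Theorem \ref{thm:gate} and the lower bound in Theorem \ref{thm:accuracy}.

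Section \ref{sec:upper} contains the upper bound. From \cite{JKLM} we take the idea of viewing the loss of $\chi^2$-information as an error in quantising the score, and the observation that rare symbols must be followed over several levels. Classically there is only one $\chi^2$-information. For quantum states there are many, and our proof needs both the smallest and the largest.

\section{Merging qubits}
\label{sec:merge}
For a qubit state $\rho$ we call $a=\bra1\rho\ket0$ its \emph{amplitude} and $p=\bra1\rho\ket1$ its \emph{occupation}. These two numbers determine $\rho$, and $|a|^2\leq p(1-p)$. For $|z|\leq\frac12$, let $\psi(z)$ be the pure state with amplitude $z$ and occupation at most $\frac12$. Since then $p(1-p)=|z|^2$, its occupation is at most $2|z|^2$.

The first lemma says that small amplitudes can be added almost linearly. Its bounds do not depend on the number of summands, which is what allows unbounded degrees in Theorem \ref{thm:main}.

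\begin{lemma}\label{lm:merge}
Let $w_1,\dots,w_k\geq0$ with $\sum_iw_i^2=1$. There is a quantum channel from $k$ qubits to one qubit with the following property. Let the input be a product of states with amplitudes $a_i$ and occupations $p_i$, and put $\hat a=\sum_iw_i|a_i|$ and $\hat p=\sum_iw_i^2p_i$. If $\hat p+\hat a^2\leq\frac14$, then the amplitude $a'$ and the occupation $p'$ of the output satisfy
\[ p'\leq\hat p+\hat a^2,\qquad \Big|a'-\sum_iw_ia_i\Big|\leq4\hat a\,(\hat p+\hat a^2). \]
\end{lemma}

The second lemma will be used to remove errors along the constant eigenvector of $M$, which could otherwise outgrow the signal.

\begin{lemma}\label{lm:shift}
For each $\zeta\in\mathbb{C}$ there is a quantum channel on one qubit that maps the amplitude $a$ to $(a-\zeta)/(1+2|\zeta|)$ and increases the occupation by at most $|\zeta|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:merge}]
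Take $k$ oscillators, each with orthonormal basis $\ket0,\ket1,\ket2,\dots$ and lowering operator $b_i\ket l=\sqrt l\,\ket{l-1}$. Identify qubit $i$ with the two lowest levels of oscillator $i$. Completing $(w_i)$ to an orthonormal basis of $\mathbb{R}^k$ gives a second factorisation of the same space into $k$ oscillators, the first of which has lowering operator $b=\sum_iw_ib_i$. There are never more than $k$ excitations in total, so all spaces may be taken finite-dimensional.

The channel discards the other $k-1$ new oscillators, which leaves a state $\omega$ of the first. It then outputs $Q\omega Q+\Tr((1-Q)\omega)\ket0\bra0$, where $Q=\ket0\bra0+\ket1\bra1$.

In the input state, the mean of $(b_i^*)^rb_i^s$ equals $1$, $a_i$, $\overline{a_i}$, $p_i$ for $(r,s)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ respectively. It vanishes if $r\geq2$ or $s\geq2$. Hence
\[ p'=\bra1\omega\ket1\leq\Tr(\omega\,b^*b)=\sum_iw_i^2p_i+\sum_{i\neq j}w_iw_j\overline{a_i}a_j\leq\hat p+\hat a^2 . \]

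For the amplitude we use the identity
\[ \ket0\bra1=\sum_{j\geq0}\frac{(-1)^j}{j!}(b^*)^jb^{j+1}. \]
It holds because the right-hand side kills $\ket0$ and maps $\ket l$, $l\geq1$, to $\sqrt l\,\sum_j(-1)^j\binom{l-1}{j}\ket{l-1}$. In $a'=\Tr(\omega\ket0\bra1)$, the term $j=0$ is $\sum_iw_ia_i$. In general,
\[ \Tr\big(\omega(b^*)^jb^{j+1}\big)=j!\,(j+1)!\sum_{|A|=j,\ |B|=j+1}\ \prod_{i\in A\cap B}w_i^2p_i\prod_{i\in A\setminus B}w_i\overline{a_i}\prod_{i\in B\setminus A}w_ia_i , \]
where $A,B\subset\{1,\dots,k\}$. The terms of this sum with $|A\cap B|=l$ and $|A\setminus B|=m$ have total modulus at most $\hat p^{\,l}\hat a^{2m+1}/(l!\,m!\,(m+1)!)$. Therefore
\[ \Big|a'-\sum_iw_ia_i\Big|\leq\sum_{(l,m)\neq(0,0)}\binom{l+m+1}{l}\hat p^{\,l}\,\frac{\hat a^{2m+1}}{m!}
=\hat a\left(\frac{\exp\big(\hat a^2/(1-\hat p)\big)}{(1-\hat p)^2}-1\right). \]
With $x=\hat p+\hat a^2\leq\frac14$, the last bracket is at most $e^{8x/3}-1\leq4x$.
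\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:shift}]
If $\zeta=0$, do nothing. Otherwise replace the qubit by $\psi(-\zeta/(2|\zeta|))$ with probability $2|\zeta|/(1+2|\zeta|)$.
\end{proof}

\section{Reconstruction on general trees}
\label{sec:general}
In this section we prove Theorem \ref{thm:main}. Vectors in $\mathbb{C}^q$ carry the maximum norm.

\subsection{The algorithm}
Choose $\beta>|\lambda|^{-2}$ and a flow with $\mu(v)\leq\beta^{-|v|}$. Vertices with $\mu(v)=0$ are ignored from now on. Let $\varepsilon>0$ be small, and put
\[ r=\frac{1}{\beta|\lambda|^2}<1,\qquad \varepsilon_j=\varepsilon r^j,\qquad A_v=\frac{\sqrt{\varepsilon\mu(v)}}{|\lambda|^{|v|}},\qquad w_u=\sqrt{\frac{\mu(u)}{\mu(v)}}\quad\text{for }u\in C(v). \]
Then
\begin{equation}\label{eq:weights}
A_v^2\leq\varepsilon_{|v|},\qquad \sum_{u\in C(v)}w_u^2=1,\qquad A_u=\frac{w_uA_v}{|\lambda|}\quad\text{for }u\in C(v).
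\end{equation}
Fix $f\in H_0$ with $Mf=\lambda f$ and $\|f\|=1$, and put $\xi=\lambda/|\lambda|$.

A vertex $v$ at depth $n$ prepares $\psi(A_v\xi^{-n}f(\sigma_v))$. A vertex $v$ of smaller depth first applies the channel of Lemma \ref{lm:merge} with weights $(w_u)_{u\in C(v)}$. Let $a_v'(s)$ be the amplitude of the result given $\sigma_v=s$. The vertex then applies the channel of Lemma \ref{lm:shift} with
\[ \zeta_v=\sum_s\pi(s)a'_v(s). \]
This number is deterministic: it is computed from \eqref{eq:recursion} without looking at the spins.

We write $a_v(s)$ and $p_v(s)$ for the amplitude and the occupation of $\rho_v(s)$. By construction, $a_v\in H_0$ for every $v$.

\subsection{Control of the errors}
Put $\gamma=4/|\lambda|^2$ and $B=(\gamma+1)/(1-r)$. The amplitudes stay close to the eigenvector $f$ at all depths:

\begin{lemma}\label{lm:induction}
There is $\varepsilon>0$, independent of $n$, such that for every $v$ with $|v|=j\leq n$,
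\[ \|p_v\|\leq B\varepsilon_j,\qquad \big\|a_v/A_v-\xi^{-j}f\big\|\leq\tfrac12 . \]
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=n$ the claim holds because $B\geq2$. Let $j<n$ and assume the claim at all larger depths.

Given $\sigma_v=s$, the input of $v$ is a product of states with amplitudes $(Ma_u)(s)$ and occupations $(Mp_u)(s)$. Since $\|a_u\|\leq2A_u$, \eqref{eq:weights} gives, in the notation of Lemma \ref{lm:merge},
\[ \hat a\leq\sqrt\gamma\,A_v,\qquad \hat p+\hat a^2\leq(Br+\gamma)\varepsilon_j=(B-1)\varepsilon_j . \]
The vector $z_v=\sum_{u\in C(v)}w_uMa_u$ lies in $H_0$, and $\|z_v\|\leq\sqrt{\gamma\varepsilon}$. Put $B'=4\sqrt\gamma B$. For small $\varepsilon$, Lemma \ref{lm:merge} yields $\|a_v'-z_v\|\leq B'A_v\varepsilon_j$. Averaging with respect to $\pi$ gives
\[ |\zeta_v|\leq B'A_v\varepsilon_j\leq\varepsilon_j . \]
Hence $\|p_v\|\leq(B-1)\varepsilon_j+|\zeta_v|\leq B\varepsilon_j$, which is the first claim.

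Moreover, for small $\varepsilon$,
\[ \|a_v-z_v\|\leq\|a'_v-z_v\|+|\zeta_v|+2|\zeta_v|\,\|z_v\|\leq3B'A_v\varepsilon_j . \]
By \eqref{eq:weights}, the vectors $g_v=a_v/A_v$ therefore satisfy
\[ g_v=\sum_{u\in C(v)}\frac{\mu(u)}{\mu(v)}\,\frac{M}{|\lambda|}\,g_u+y_v,\qquad y_v\in H_0,\qquad\|y_v\|\leq3B'\varepsilon_{|v|}. \]
The same holds at every descendant of $v$ of depth less than $n$. For each $i$, the ratios $\mu(u)/\mu(v)$ sum to one over the descendants $u$ of $v$ at depth $j+i$. Also $|\lambda|^{-(n-j)}M^{n-j}\xi^{-n}f=\xi^{-j}f$. Iterating down to depth $n$ thus gives
\[ \|g_v-\xi^{-j}f\|\leq3B'\varepsilon\sum_{i\geq0}r^i\,|\lambda|^{-i}\,\big\|M^i|_{H_0}\big\| . \]
The series converges, because $r<1$ and $M$ has spectral radius $|\lambda|$ on $H_0$. The right-hand side is at most $\frac12$ for small $\varepsilon$. None of the conditions on $\varepsilon$ involves $n$ or $v$.
\end{proof}

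\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:induction} there is an $s$ with $|a_o(s)|\geq A_o/2$. Since $a_o\in H_0$, we have $a_o(s)=\sum_t\pi(t)(a_o(s)-a_o(t))$. Hence, for some $t$,
\[ \tfrac12\|\rho_o(s)-\rho_o(t)\|_1\geq|a_o(s)-a_o(t)|\geq\tfrac12\sqrt{\varepsilon\mu(o)} . \qedhere \]
\end{proof}

\begin{remark}
A supercritical Galton--Watson tree has branching number equal to its offspring mean, almost surely given survival \cite{Ly}. Theorem \ref{thm:main} therefore reaches the Kesten--Stigum threshold on these trees as well.
\end{remark}

\section{A single gate on the regular tree}
\label{sec:regular}
For the rest of the paper we work in the binary symmetric case on the $d$-ary tree, with $d\theta^2=1+\delta>1$. The \emph{height} of a vertex $v$ is $n-|v|$.

Let the vertices at depth $n$ prepare $\psi(\sigma_va_0)$, where $0<a_0\leq\frac12$, and let all other vertices apply $W$. Given spin $\pm1$, the message at height $h$ then has amplitude $\pm a_h$ and an occupation $p_h$ that does not depend on the spin. Crossing an edge multiplies the amplitude by $\theta$ and leaves the occupation unchanged. Taking the $(e_1,e_0)$ and $(e_1,e_1)$ entries of the $d$-fold product state gives
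\begin{equation}\label{eq:dynamics}
\begin{aligned}
a_{h+1}&=\sqrt{1+\delta}\;a_h\,(1-p_h)^{d-1},\\
p_{h+1}&=p_h(1-p_h)^{d-1}+(d-1)\theta^2a_h^2\,(1-p_h)^{d-2}.
\end{aligned}
\end{equation}
The advantage is $2a_n$, and the measurement in Theorem \ref{thm:gate} is correct with probability $\frac12+a_n$.

\begin{proof}[Proof of Theorem \ref{thm:gate}]
Here $a_0=p_0=\frac12$. Since $a_h^2\leq p_h(1-p_h)$, we have $p_{h+1}\leq dp_h(1-p_h)^{d-1}\leq\frac12$. So \eqref{eq:dynamics} maps the compact set
\[ \mathcal{K}=\{(a,p):\ a\geq0,\ 0\leq p\leq\tfrac12,\ a^2\leq p(1-p)\} \]
continuously into itself. Along an orbit started at $(a,p)\in\mathcal K$, the amplitude is multiplied in $m$ steps by
\[ G_m(a,p)=(1+\delta)^{m/2}\prod_{j<m}(1-p_j)^{d-1}, \]
which is a continuous function on $\mathcal K$.

If $a=0$, then $p_{j+1}\leq p_j(1-p_j)$, and so $p_j\leq1/(j+2)$ by induction. Hence $G_m(0,p)\geq(1+\delta)^{m/2}(m+1)^{1-d}$. Fix $m$ such that this is at least $2$. By compactness there is $\varepsilon\in(0,\frac12)$ such that $G_m\geq1$ on $\mathcal K\cap\{a\leq\varepsilon\}$.

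A single step multiplies the amplitude by at least $2^{-d}$. Induction on $i$ now gives $a_{im}\geq\varepsilon2^{-dm}$ for all $i$, and therefore $a_h\geq\varepsilon4^{-dm}$ for all $h$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:accuracy}]
Put $A_h=\frac{\delta}{2d}(1+\delta)^{(h-n)/2}$ and take $a_0=A_0$. This is allowed because $1+\delta<d$. By \eqref{eq:dynamics}, $a_h\leq A_h$ and $p_{h+1}\leq p_h+A_{h+1}^2$. Since $p_0\leq2A_0^2$,
\[ p_h\leq2\sum_{j\leq h}A_j^2\leq\frac{2d}{\delta}A_h^2,\qquad \sum_{h<n}p_h\leq\frac{2d}{\delta^2}A_n^2=\frac1{2d}. \]
Consequently $2a_n=2A_n\prod_{h<n}(1-p_h)^{d-1}\geq A_n=\delta/(2d)$.
\end{proof}

\section{No better accuracy with one qubit}
\label{sec:upper}
It remains to prove the upper bound in Theorem \ref{thm:accuracy}. The advantage never exceeds one, so we may assume that $\delta$ is smaller than any given constant depending on $d$. In particular $\delta\leq\frac18$, and thus $\theta\leq\frac34$. The letters $c$ and $C$ denote positive constants that depend only on $d$. We fix a level-homogeneous algorithm.

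\subsection{Two measures of information}
For a pair of states $(\rho^+,\rho^-)$ in finite dimension, put $\rb=\frac12(\rho^++\rho^-)$ and $\Delta=\frac12(\rho^+-\rho^-)$. Then $-\rb\leq\Delta\leq\rb$. Inverses are taken on the support. For a matrix $O$, possibly rectangular, we write $\|O\|_\rho^2=\Tr(O\rho O^*)$. Define
\[ F(O)=2\Real\Tr(O^*\Delta)-\|O\|_{\rb}^2,\qquad J=\max_{O=O^*}F(O),\qquad R=\max_{O}F(O). \]
These are the symmetric and the right logarithmic derivative versions of the $\chi^2$-information, see \cite{Pe}. We derive the properties that we need.

Since $\Delta\rb^{-1}\Delta\leq\rb$, we have $|\Tr(O^*\Delta)|\leq\|O\|_{\rb}$, so both maxima exist and $R\leq1$. Taking $O=\|\Delta\|_1\operatorname{sign}(\Delta)$ gives
\begin{equation}\label{eq:order}
\|\Delta\|_1^2\leq J\leq R\leq1 .
\end{equation}

We treat both quantities at once. Let $I$ stand for $J$ or $R$, and call a matrix \emph{admissible} if it is allowed in the corresponding maximum. A maximiser $\Lambda$ is called the \emph{score}; for $I=R$ we take $\Lambda=\Delta\rb^{-1}$. For all admissible $O$,
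\begin{equation}\label{eq:score}
\Real\Tr(O^*\Delta)=\Real\Tr(O^*\Lambda\rb),\qquad F(O)=I-\|O-\Lambda\|_{\rb}^2 .
\end{equation}
In particular $\Tr(\Lambda\rb)=0$ and $\Tr(\Lambda\Delta)=\|\Lambda\|^2_{\rb}=I$.

By Stinespring's theorem, each quantum channel has the form $X\mapsto\Tr_{\mathrm{env}}(VXV^*)$ for an isometry $V$. Let $I'$ and $\Lambda'$ belong to the image of the pair, and put $\widetilde\Lambda=\Lambda'\otimes1_{\mathrm{env}}$. Then
\begin{equation}\label{eq:loss}
I-I'=\|\widetilde\Lambda V-V\Lambda\|_{\rb}^2 .
\end{equation}
Indeed, $\|\widetilde\Lambda V\|_{\rb}^2=I'$ and $\|V\Lambda\|^2_{\rb}=I$, while the cross term equals $-2I'$ by \eqref{eq:score} with $O=V^*\widetilde\Lambda V$. In particular, channels do not increase $I$.

We give the index $h$ to all quantities of the pair $(\rho_v(+1),\rho_v(-1))$, where $v$ has height $h$. For a vertex of height $h+k$ we also consider the joint states of the $d^k$ messages of height $h$ below it, given its spin. We write $I_{h,k}$ and $\rb_{h,k}$ for the information and the mean of this pair.

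If $J_h>0$, we can choose a basis of the qubit in which
\[ \rb_h=\begin{pmatrix}1-p&0\\0&p\end{pmatrix},\qquad \Delta_h=\begin{pmatrix}-t&a\\a&t\end{pmatrix},\qquad 0<p\leq\tfrac12,\quad a\geq0,\quad|t|\leq p . \]
The Hermitian score is then $\frac{t}{p(1-p)}(\ket1\bra1-p)+2aX$, where $X=\ket0\bra1+\ket1\bra0$, and
\begin{equation}\label{eq:qubit}
J_h=4a^2+\frac{t^2}{p(1-p)},\qquad R_h=\frac{a^2+t^2}{p(1-p)} .
\end{equation}

\subsection{Loss of information}
The first lemma says that little information is available and that it grows slowly.

\begin{lemma}\label{lm:growth}
There is $h_0$, depending only on $d$ and $\theta$, such that for $h\geq h_0$ and $k\geq1$,
\[ R_h\leq2d^2\delta,\qquad I_{h+k}\leq I_{h,k}\leq e^{Ck\delta}I_h . \]
\end{lemma}

The second compares the score of a vertex with the sum of the scores $k$ levels below it. We write $\Lambda_h^{(i)}$ for $\Lambda_h$ acting on the $i$-th of these messages.

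\begin{lemma}\label{lm:sum}
Let $h\geq h_0$ and $1\leq k\leq1/\delta$. Let $V$ be an isometry for the channel formed by the $k$ levels above height $h$. Put $\widetilde\Lambda=\Lambda_{h+k}\otimes1_{\mathrm{env}}$ and $S=\theta^k\sum_{i=1}^{d^k}\Lambda_h^{(i)}$. Then
\[ I_{h+k}\leq(1+Ck\delta)I_h-\tfrac12\|\widetilde\Lambda V-VS\|^2_{\rb_{h,k}} . \]
\end{lemma}

We bound the last term from below in two regimes. A message that is almost classical soon loses a fixed fraction of $J$:

\begin{lemma}\label{lm:classical}
There are positive constants $\eta$, $c_1$ and $K_1$, depending only on $d$, such that the following holds for small $\delta$. Put $k_*=2\log_2(1/\delta)$. If $h_0\leq h\leq n-k_*$, $J_h\geq K_1\delta^2$ and $4a^2<\eta J_h$ in \eqref{eq:qubit}, then $J_{h+k}\leq(1-c_1)J_h$ for some $1\leq k\leq k_*$.
\end{lemma}

We call height $h$ \emph{coherent} if $J_h>0$ and $4a^2\geq\eta J_h$, with this $\eta$. At coherent heights it is $R$ that is lost:

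\begin{lemma}\label{lm:coherent}
If $h\geq h_0$ and both $h$ and $h+1$ are coherent, then
\[ R_{h+1}\leq R_h+C\delta^2-c\min(J_h,J_{h+1}). \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:growth}]
Let $x_h$ be the second moment of the posterior mean of a spin, given the spins $h$ levels below it. This is the value of $R$ for that classical pair. We recall the known bound on $x_h$ \cite{EKPS,GRP}.

Two conditionally independent observations with symmetric posterior means $y_1,y_2$ give the second moment $\E\big[\frac{(y_1+y_2)^2}{1+y_1y_2}\big]$, where $y_1$ and $y_2$ are taken independent. Averaging over the sign of $y_2$ turns this into
\[ 1-\E\left[\frac{(1-y_1^2)(1-y_2^2)}{1-y_1^2y_2^2}\right]\leq1-(1-\E y_1^2)(1-\E y_2^2). \]
An edge multiplies the posterior mean by $\theta$. Hence
\[ x_{h+1}\leq1-(1-\theta^2x_h)^d\leq(1+\delta)x_h-\theta^4x_h^2 . \]
The sequence $(x_h)$ is non-increasing, so its limit is at most $\delta/\theta^4\leq d^2\delta$. Choose $h_0$ with $x_{h_0}\leq2d^2\delta$. Every pair in the rest of this proof is obtained by a channel from the spins at least $h_0$ levels below a vertex. By \eqref{eq:loss} it has $R\leq2d^2\delta$.

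Crossing an edge replaces $(\rb,\Delta)$ by $(\rb,\theta\Delta)$, and so multiplies $I$ by $\theta^2$. Now consider the tensor product of two pairs, indexed $1$ and $2$, of which the first has just crossed an edge. Put
\[ \Pi=\rb_1\otimes\rb_2,\qquad\Gamma=\Delta_1\otimes\Delta_2,\qquad S=\Lambda_1\otimes1+1\otimes\Lambda_2 . \]
The product pair has $\rb=\Pi+\Gamma\geq(1-\theta)\Pi\geq\Pi/4$ and $\Delta=\Delta_1\otimes\rb_2+\rb_1\otimes\Delta_2$. Expanding gives $F(S)=I_1+I_2-2I_1I_2$. By \eqref{eq:score} for each factor, $\Real\Tr(O^*\Delta)=\Real\Tr(O^*S\Pi)$ for admissible $O$. Therefore
\[ F(S+O)=F(S)-2\Real\Tr(O^*S\Gamma)-\|O\|^2_{\rb}\leq F(S)+4\|S\Gamma\Pi^{-1/2}\|_2^2 , \]
where we used $|\Tr(O^*S\Gamma)|\leq\|O\|_\Pi\|S\Gamma\Pi^{-1/2}\|_2$.

We have $\|\Delta_i\rb_i^{-1/2}\|_2^2=R_i$. Also $\|\Lambda_i\Delta_i\rb_i^{-1/2}\|_2^2\leq I_i$, because $\Delta_i\rb_i^{-1}\Delta_i\leq\rb_i$. The information of the product is thus at most
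\[ I_1+I_2+8(I_1R_2+I_2R_1)\leq(1+16d^2\delta)(I_1+I_2). \]
Using this $d-1$ times gives $I_{h,k+1}\leq(1+16d^2\delta)^{d-1}(1+\delta)I_{h,k}$, where $I_{h,0}=I_h$. Finally, $I_{h+k}\leq I_{h,k}$ by \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:sum}]
Let $F$, $\Delta$ and $\Lambda$ belong to the pair of $d^k$ messages, and take all norms with respect to $\rb_{h,k}$. Put $G=(1+\delta)^kI_h$.

Each of the messages has state $\rb_h\pm\theta^k\Delta_h$, so $\Tr(S^*\Delta)=G$. Two messages at distance $2l$ in the tree have mean state $\rb_h\otimes\rb_h+\theta^{2l}\Delta_h\otimes\Delta_h$. Hence
\[ \|S\|^2\leq G+d^k\theta^{2k}I_h^2\sum_{l=1}^kd^l\theta^{2l}\leq G+kG^2 . \]
By \eqref{eq:score}, Lemma \ref{lm:growth} and $I_h\leq G\leq eI_h\leq C\delta$,
\[ \|S-\Lambda\|^2=I_{h,k}-F(S)\leq I_{h,k}-G+kG^2\leq Ck\delta I_h . \]
The claim now follows from \eqref{eq:loss}, Lemma \ref{lm:growth} and
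\[ \|\widetilde\Lambda V-V\Lambda\|^2\geq\tfrac12\|\widetilde\Lambda V-VS\|^2-\|S-\Lambda\|^2 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:classical}]
Take $\eta\leq\frac12$ and $K_1\geq4d$. By \eqref{eq:qubit},
\[ \frac{J_h}{2}\leq\frac{t^2}{p(1-p)}\leq2p, \]
so that $p\geq K_1\delta^2/4$. Let $k$ be the least integer for which $N=d^k$ satisfies $Np\geq1$. Then $N\geq2$, $Np\leq d$ and $N\leq4d/(K_1\delta^2)$. In particular $1\leq k\leq k_*\leq1/\delta$.

We apply Lemma \ref{lm:sum} with $I=J$, and abbreviate $\rho=\rb_{h,k}$. Let $\calN$ be the operator that counts the ones among the $N$ qubits. Then
\[ S=\tau(\calN-Np)+S',\qquad \tau=\frac{\theta^kt}{p(1-p)},\qquad S'=2a\theta^k\sum_iX^{(i)} . \]
Since $N\theta^{2k}\geq1$ and $Np\leq d$, we have $\tau^2\geq J_h/(2d)$. Since $\Tr(X\rb_h)=0$ and $\Tr(X\Delta_h)=2a$, the computation of $\|S\|^2$ in the previous proof gives $\|S'\|_\rho^2\leq Ca^2\leq C\eta J_h$.

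The Hermitian matrix $H=Np+\widetilde\Lambda/\tau$ has at most two distinct eigenvalues. We claim that, for $K_1$ large enough,
\begin{equation}\label{eq:claim}
\|HV-V\calN\|_\rho^2\geq c_0:=e^{-2d}/232 .
\end{equation}
Given the claim, a small enough $\eta$ yields
\[ \|\widetilde\Lambda V-VS\|_\rho\geq|\tau|\sqrt{c_0}-\|S'\|_\rho\geq\sqrt{c_0J_h/(8d)} . \]
Lemma \ref{lm:sum} then finishes the proof, because $k_*\delta\to0$ as $\delta\to0$.

To prove \eqref{eq:claim}, put $Z=(1+H^2)^{-1/2}(HV-V\calN)$. Then
\[ \|HV-V\calN\|_\rho\geq\|Z\|_\rho,\qquad\|Z(1+\calN)^{-1}\|_{\op}\leq2 . \]
We first bound $Z$ under the product state $\Pi=\rb_h^{\otimes N}$, which commutes with $\calN$. Let $\Pi_l$ be the part of $\Pi$ on which $\calN=l$, and let $H=\sum_yx_yP_y$ be the spectral decomposition of $H$. Then
\[ \|Z\|_\Pi^2=\sum_{l,y}\frac{(x_y-l)^2}{1+x_y^2}\,\Tr(P_yV\Pi_lV^*). \]
Some $l\in\{0,1,2\}$ is at distance at least $\frac12$ from every $x_y$. For this $l$ we have $1+x_y^2\leq29(x_y-l)^2$, and also
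\[ \Tr\Pi_l=\binom Nlp^l(1-p)^{N-l}\geq\tfrac14e^{-2d}. \]
Hence $\|Z\|^2_\Pi\geq2c_0$.

Next we pass from $\Pi$ to $\rho$. Put $\chi=\|\Pi^{-1/4}(\rho-\Pi)\Pi^{-1/4}\|_2$. H\"older's inequality with exponents $4,2,4$ gives
\[ \big|\|Z\|_\rho^2-\|Z\|_\Pi^2\big|\leq4\|(1+\calN)(\rho-\Pi)(1+\calN)\|_1\leq4\chi\,\big(\Tr\Pi(1+\calN)^4\big)^{1/2}\leq C\chi , \]
since under $\Pi$ the count $\calN$ is binomial with mean at most $d$.

It remains to show that $\chi$ is small. We have $\rho=\E\bigotimes_i(\rb_h+\sigma_i\Delta_h)$, where $\sigma_1,\dots,\sigma_N$ are the spins at height $h$. Let $\sigma'$ be an independent copy of the broadcast process. Put $\kappa=\Tr\big((\rb_h^{-1/2}\Delta_h)^2\big)$, so that $0\leq\kappa\leq R_h\leq1$. Then
\[ 1+\chi^2=\E\prod_i(1+\kappa\sigma_i\sigma_i')\leq\E\exp\Big(\kappa\sum_i\sigma_i\sigma_i'\Big). \]
The products $\sigma_v\sigma_v'$ form a broadcast process with parameter $\theta^2$ and a uniform spin at the top. Reveal them one at a time, from the top down. A vertex of height $h+j$ changes the conditional mean of $\sum_i\sigma_i\sigma'_i$ by a centred variable whose range has length $2(1+\delta)^j$. Hoeffding's lemma therefore gives
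\[ \log(1+\chi^2)\leq\frac{\kappa^2}{2}\sum_{j=0}^kd^{k-j}(1+\delta)^{2j}\leq2R_h^2N\leq\frac{32d^5}{K_1}. \]
For large $K_1$ we thus have $C\chi\leq c_0$, which proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:coherent}]
We apply Lemma \ref{lm:sum} with $I=R$ and $k=1$. Put $j=\min(J_h,J_{h+1})$ and $B=R_h/\sqrt j$.

Coherence means that the term in $a$ makes up at least a fraction $\eta$ of $J_h$ in \eqref{eq:qubit}. Since $1/(p(1-p))\geq4$, it also makes up at least that fraction of $R_h$. Thus
\begin{equation}\label{eq:coherent}
a^2\geq\tfrac12\eta pR_h,\qquad pR_h\geq a^2\geq\tfrac14\eta J_h .
\end{equation}
The score $\Lambda_h=\Delta_h\rb_h^{-1}$ satisfies
\[ \|\Lambda_h\|_{\op}^2=\frac{a^2+t^2}{p^2}\leq\frac{R_h}{p}\leq\frac{4R_h^2}{\eta J_h}. \]
The same holds at height $h+1$, and $R_{h+1}\leq CR_h$ by Lemma \ref{lm:growth}. So $\Lambda_h$, $S$ and $\widetilde\Lambda$ all have operator norm at most $CB$.

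Define the vectors $e_0,\dots,e_d$ as in \eqref{eq:W}, in the present basis. The operator $S$ maps $e_l$ into the span of $e_{l-1}$, $e_l$ and $e_{l+1}$. From $\bra0\Lambda_h\ket1=a/p$ and $\bra1\Lambda_h\ket0=a/(1-p)$ we obtain
\begin{equation}\label{eq:ladder}
\bra{e_0}S^2\ket{e_2}=\theta^2\sqrt{2d(d-1)}\,\frac{a^2}{p^2}\geq\frac{a^2}{p^2},\qquad|\bra{e_3}S\ket{e_2}|\leq Ca\leq CBp .
\end{equation}
For $d=2$ the vector $e_3$ is absent.

Put $Y=\widetilde\Lambda V-VS$ and $\ell=\|Y\|_{\rb_{h,1}}$. Since $\rb_h\pm\theta\Delta_h\geq\rb_h/4$,
\[ \rb_{h,1}\geq4^{-d}\rb_h^{\otimes d}\geq8^{-d}\sum_lp^l\ket{e_l}\bra{e_l}, \]
and therefore $\|Ye_l\|\leq C\ell p^{-l/2}$. Together with \eqref{eq:ladder}, this gives $\|YSe_2\|\leq CB\ell/p$.

Now we use that the outgoing message is a qubit. By the Cayley--Hamilton theorem, $\widetilde\Lambda^2-s_1\widetilde\Lambda+s_2=0$ for scalars $s_1,s_2$ with $|s_1|\leq CB$. Multiplying by $V$ on the right and substituting $\widetilde\Lambda V=VS+Y$ gives
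\[ V(S^2-s_1S+s_2)=-(\widetilde\Lambda-s_1)Y-YS . \]
Apply both sides to $e_2$. The vectors $e_2$ and $Se_2$ are orthogonal to $e_0$, so by \eqref{eq:ladder} the left-hand side has norm at least $a^2/p^2$. The right-hand side has norm at most $CB\ell/p$. By \eqref{eq:coherent},
\[ \ell\geq\frac{c\,a^2}{pB}\geq\frac{c\,R_h}{B}=c\sqrt j . \]
Lemma \ref{lm:sum} and $R_h\leq2d^2\delta$ complete the proof.
\end{proof}

The two regimes together show that $J$ cannot stay much above $\delta^2$ for $1/\delta$ consecutive levels:

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:accuracy}]
Put $m=\lfloor1/\delta\rfloor$ and let $n\geq h_0+m$. Let $K\geq K_1$ be a constant to be chosen. Suppose that $J_h\geq K\delta^2$ for all $h\in[n-m,n]$.

Let $g$ be the number of $h\in[n-m,n-1]$ such that $h$ and $h+1$ are both coherent. Lemma \ref{lm:growth} gives $R_{h+1}\leq R_h+C\delta^2$ at every step. Adding these bounds, with Lemma \ref{lm:coherent} at the $g$ coherent steps, we find
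\[ 0\leq R_n\leq2d^2\delta+Cm\delta^2-cK\delta^2g . \]
We fix $K$, depending only on $d$, so large that this forces $g\leq m/2$. Then at least $m/4$ of the heights in $[n-m,n]$ are not coherent.

Each such height $h\leq n-k_*$ starts an interval $[h,h+k)$ as in Lemma \ref{lm:classical}. Choosing greedily from below, we obtain at least $m/(8k_*)$ disjoint intervals of this kind, provided $\delta$ is small. We use Lemma \ref{lm:classical} on these intervals and Lemma \ref{lm:growth} on the remaining steps. Since $J_{n-m}\leq1$,
\[ J_n\leq e^{C}(1-c_1)^{m/(8k_*)}<K\delta^2 \]
for small $\delta$, which is a contradiction.

Hence $J_h<K\delta^2$ for some $h\in[n-m,n]$, and Lemma \ref{lm:growth} gives $J_n\leq e^CK\delta^2$. By \eqref{eq:order}, the advantage $\|\Delta_n\|_1$ is at most $\sqrt{e^CK}\,\delta$. Neither this bound nor $h_0$ depends on the algorithm.
\end{proof}

\end{document}
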